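\documentclass[12pt]{article}

\usepackage{amsfonts, amsmath, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{defin}[theorem]{Definition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{rmk}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title{Groups determined by convergent sequences as quotients of free topological groups: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
An $s$-group is a group carrying the finest Hausdorff group topology that makes some prescribed sequences converge to the unit. Gabriyelyan proved that a non-discrete Hausdorff group is an $s$-group exactly when it is a quotient of the Graev free topological group over a metrizable space or, equivalently, over a Fr\'echet--Urysohn or a sequential Tychonoff space. We derive this theorem and its Abelian version from two applications of the universal property of the free topological group. No description of neighborhoods of the unit is needed, nor is Franklin's theorem on sequential spaces. The argument also covers discrete groups and shows that Noble's definition of $s$-groups agrees with Gabriyelyan's.
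\end{abstract}

\section{Introduction}

{\bf I. Notation and preliminaries.} We write $e$ for the unit of any group and put $\omega=\{0,1,2,\dots\}$. The space $\omega+1=\omega\cup\{\omega\}$ has the order topology, so it is homeomorphic to the subspace $\{2^{-n}:n\in\omega\}\cup\{0\}$ of $\mathbb{R}$. A sequence $\mathbf{u}=\{u_n\}$ is a function on $\omega$, and repetitions are allowed. For a topological group $(G,\tau)$, let $S(G,\tau)$ be the set of all sequences that converge to $e$ in $\tau$.

Protasov and Zelenyuk \cite{PZ} studied the finest Hausdorff group topology in which one given sequence converges to the unit. Gabriyelyan replaced this sequence by an arbitrary set of sequences.

\begin{defin} {\rm \cite{Ga1}} \label{ds}
Let $(G,\tau)$ be a Hausdorff topological group and $S\subseteq S(G,\tau)$. We write $\tau=\tau_S$ if $\tau$ contains every Hausdorff group topology on $G$ in which all members of $S$ converge to $e$. If this holds for some $S$, then $(G,\tau)$ is an {\em $s$-group}.
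\end{defin}

The same name had been given by Noble \cite{Nob} to the groups satisfying condition (v) of Theorem \ref{main} below.

\begin{defin} {\rm \cite{Gra}} \label{dfree}
The {\em Graev free topological group} over a Tychonoff space $X$ with basepoint $*$ is a topological group $F(X)$, together with a continuous map $i:X\to F(X)$ sending $*$ to $e$, such that:
\begin{enumerate}
\item[{\rm (F1)}] $i(X)$ generates $F(X)$ as an abstract group;
\item[{\rm (F2)}] every continuous map $f$ from $X$ to a topological group $H$ with $f(*)=e$ has the form $\bar f\circ i$ for a continuous homomorphism $\bar f:F(X)\to H$.
\end{enumerate}
Requiring all the groups here to be Abelian, one obtains the {\em Graev free Abelian topological group} $A(X)$.
\end{defin}

These groups exist for every pointed Tychonoff space \cite{Gra}. We use nothing else about them, and we apply (F2) only to Hausdorff groups $H$.

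A subset $U$ of a space is {\it sequentially open} if every sequence converging to a point of $U$ is eventually in $U$. A space is {\it sequential} if its sequentially open subsets are open. It is {\it Fr\'echet--Urysohn} if each point in the closure of a set is a limit of a sequence from that set. A map is {\it sequentially continuous} if it preserves limits of sequences. We need two elementary facts.

\begin{enumerate}
\item[(A)] {\it A sequentially continuous map on a sequential space is continuous.} Indeed, the preimage of an open set under such a map is sequentially open.

\item[(B)] {\it If $p$ is a homomorphism from a topological group $K$ onto an abstract group $G$, then the finest topology on $G$ making $p$ continuous,
\[
\tau^p:=\{U\subseteq G:\ p^{-1}(U)\mbox{ is open in }K\},
\]
is a group topology.} Indeed, $p$ is open because $p^{-1}(p(V))=V\cdot\ker p$. So $p\times p$ is a continuous open surjection, and the continuity of $(a,b)\mapsto ab^{-1}$ passes from $K$ to $G$.
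\end{enumerate}

As usual, $(G,\tau)$ is a {\it quotient} of $K$ if $\tau=\tau^p$ for some such $p$.

\medskip

{\bf II. Main results.} By a theorem of Franklin \cite{Fra}, the sequential spaces are precisely the quotients of metrizable spaces. The main theorem of \cite{Ga1} is a counterpart of this result for groups. It is the equivalence of (i)--(iv) below, stated there for non-discrete groups \cite[Theorem 1.19]{Ga1}. The equivalence of (i) and (v) is \cite[Theorem 1.11]{Ga1}. Our aim is to prove both in one short cycle of implications.

\begin{theorem} \label{main}
For a Hausdorff (respectively Hausdorff Abelian) topological group $(G,\tau)$, the following conditions are equivalent:
\begin{enumerate}
\item[{\rm (i)}] $(G,\tau)$ is an $s$-group;
\item[{\rm (ii)}] $(G,\tau)$ is a quotient of $F(X)$ (respectively $A(X)$) for some metrizable space $X$;
\item[{\rm (iii)}] the same holds for some Fr\'echet--Urysohn Tychonoff space $X$;
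\item[{\rm (iv)}] the same holds for some sequential Tychonoff space $X$;
\item[{\rm (v)}] all sequentially continuous homomorphisms of $(G,\tau)$ into Hausdorff topological groups are continuous.
\end{enumerate}
\end{theorem}

The only earlier proof of the whole theorem known to us is that of \cite{Ga1}. It has four parts (numbers refer to the arXiv version).
\begin{enumerate}
\item[1)] A base at the unit of $\tau_S$ is built from permuted products of conjugates of tails of the sequences in $S$ (Lemma 2.1 and Theorem 2.2).
\item[2)] After a reduction to one-to-one sequences, the free group over a Fr\'echet--Urysohn fan is mapped onto $G$, and this base is used to show that the map is open (Propositions 6.3 and 6.4).
\item[3)] The fan is replaced by a metrizable space. This uses Franklin's theorem and the fact that a quotient map of spaces induces a quotient map of free topological groups.
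\item[4)] The converse is obtained from separate results on free groups over sequential spaces and on quotients of $s$-groups (Proposition 6.1 and Theorem 1.12).
\end{enumerate}

We replace parts 1)--3) by one observation. The set $S$ can be regarded as a single map from the metrizable space $S\times(\omega+1)$ to $G$, and this map is continuous exactly when the members of $S$ converge to $e$. They therefore converge in the quotient topology coming from the free group, and the maximality of $\tau_S$ forces that topology to equal $\tau_S$. So openness never has to be checked.

The ingredients of the argument are not new. The sum of convergent sequences is the space used by Franklin \cite{Fra}. Arhangel'skii showed that a quotient map of a space $X$ onto a topological group extends to an open homomorphism of the free topological group over $X$ (see \cite{Arh} and \cite[Theorem 4.1]{Pes}). Finest group topologies that make given maps continuous are realized as quotients of Markov free groups by Gl\"ockner, Gramlich and Hartnick \cite{GGH} and by Brazas \cite[Section 3]{Bra}, and our proof of (i)$\Rightarrow$(ii) is an instance of the same principle. For Abelian $s$-groups, Gabriyelyan \cite{Ga2} used results of \cite{Ga1} to obtain a related presentation, as a quotient of a sum of copies of $A(\omega+1)$ indexed by $S(G,\tau)$. Surjectivity is ensured there, as it is here, by making each element the first term of a sequence. Finally, the step (iv)$\Rightarrow$(v) rests on the remark that continuity of a homomorphism on $F(X)$ can be tested on $X$, which Uspenskij \cite{Usp} also applies to sequentially continuous homomorphisms. Our contribution is to show that these ideas, applied directly to Definition \ref{ds}, give the whole theorem with no theory of $s$-groups at all. None of the results in this paragraph is assumed below.

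Theorem \ref{main} is proved in Section \ref{sec1}. In Section \ref{sec2} we show that the shorter proof retains the sequence-covering property which \cite[Proposition 6.4]{Ga1} establishes for fans. A continuous map is {\it sequence-covering} \cite{Siw} if every convergent sequence in its target, together with its limit, is the image of a convergent sequence and its limit.

\begin{cor} \label{cover}
Every $s$-group (respectively Abelian $s$-group) is the image of $F(X)$ (respectively $A(X)$) under a sequence-covering quotient homomorphism, where $X$ is the product of a discrete space and $\omega+1$.
\end{cor}

\section{Characterizations of $s$-groups} \label{sec1}

{\it Proof of Theorem} \ref{main}. We treat both versions together. In the Abelian one, read $A(X)$ for $F(X)$ throughout.

\medskip

(i) $\Rightarrow$ (ii). Let $\tau=\tau_S$. We may assume that $S$ contains $(g,e,e,\dots)$ for every $g\in G$, since these sequences converge to $e$ in every topology. Give $S$ the discrete topology, and let $X:=S\times(\omega+1)$, with any point of $S\times\{\omega\}$ as basepoint. The space $X$ is metrizable, and the map
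\[
f:X\to G,\qquad f(\mathbf{u},n):=u_n \quad (n\in\omega),\qquad f(\mathbf{u},\omega):=e,
\]
is onto. Since $X$ is the topological sum of the spaces $\{\mathbf{u}\}\times(\omega+1)$, for every group topology $\sigma$ on $G$ we have
\begin{equation} \label{key}
f:X\to(G,\sigma)\mbox{ is continuous}\iff S\subseteq S(G,\sigma).
\end{equation}
In particular $f$ is $\tau$-continuous. By (F2), $f=p\circ i$ for a continuous homomorphism $p:F(X)\to(G,\tau)$, which is onto because $f$ is. The continuity of $p$ gives $\tau\subseteq\tau^p$, so the group topology $\tau^p$ of (B) is Hausdorff. As $f=p\circ i$ is also $\tau^p$-continuous, (\ref{key}) shows that all members of $S$ converge to $e$ in $\tau^p$. Hence $\tau^p\subseteq\tau_S=\tau$, and so $\tau=\tau^p$.

\medskip

(ii) $\Rightarrow$ (iii) $\Rightarrow$ (iv). Metrizable spaces are Tychonoff and Fr\'echet--Urysohn, and Fr\'echet--Urysohn spaces are sequential.

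\medskip

(iv) $\Rightarrow$ (v). Let $\tau=\tau^p$, where $p:F(X)\to G$ is a surjective homomorphism and $X$ is sequential. Let $h$ be a sequentially continuous homomorphism of $(G,\tau)$ into a Hausdorff group $H$. We may assume that $H=h(G)$, so that $H$ is Abelian if $G$ is. The map $h\circ p\circ i:X\to H$ sends the basepoint to $e$ and is sequentially continuous, hence continuous by (A). By (F2), some continuous homomorphism $F(X)\to H$ agrees with $h\circ p$ on $i(X)$, and by (F1) it equals $h\circ p$. Thus $p^{-1}(h^{-1}(W))$ is open for every open $W\subseteq H$, that is, $h^{-1}(W)\in\tau^p=\tau$.

\medskip

(v) $\Rightarrow$ (i). Put $S:=S(G,\tau)$, and let $\sigma$ be a Hausdorff group topology on $G$ in which all members of $S$ converge to $e$. If $g_n\to g$ in $\tau$, then $\{g_ng^{-1}\}\in S$, so $g_n\to g$ in $\sigma$. By (v), the identity map $(G,\tau)\to(G,\sigma)$ is continuous, that is, $\sigma\subseteq\tau$. Therefore $\tau=\tau_S$.
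$\Box$

\section{Properties of the quotient map} \label{sec2}

{\it Proof of Corollary} \ref{cover}. Let $(G,\tau)$ be an $s$-group. It satisfies (v), so the proof of (v)$\Rightarrow$(i) gives $\tau=\tau_S$ for $S=S(G,\tau)$. Construct $X$ and the quotient homomorphism $p$ from this $S$ as in the proof of (i)$\Rightarrow$(ii). Suppose that $g_n\to g$ in $\tau$, and choose $w\in p^{-1}(g)$. The sequence $\mathbf{u}:=\{g_ng^{-1}\}$ belongs to $S$. Put
\[
w_n:=i(\mathbf{u},n)\cdot i(\mathbf{u},\omega)^{-1}\cdot w.
\]
Then $w_n\to w$ by the continuity of $i$, and $p(w_n)=u_ng=g_n$ for all $n$.
$\Box$

\begin{rmk} {\em
Although $p$ is always a quotient map, $f=p\circ i$ need not be one. Indeed, a quotient of a metrizable space is sequential, whereas some $s$-groups are not even $k$-spaces \cite[Corollary 4.8]{Ga1}. So (i)$\Rightarrow$(ii) is not a special case of the theorem of Arhangel'skii mentioned in the Introduction. The proof needs $\tau$ to be the finest only among the Hausdorff {\it group} topologies that make $f$ continuous, and by (\ref{key}) this is exactly the condition $\tau=\tau_S$.}
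\end{rmk}

\end{document}
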